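\documentclass[reprint,aip,jcp,amsmath,amssymb,floatfix]{revtex4-1}

\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Enantioseparation independent of molecular rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molecular rotation is known to spoil the chirality dependent potentials of laser-driven three-level loops [A.~Jacob and K.~Hornberger, J.~Chem.\ Phys.\ \textbf{137}, 044313 (2012)]. Later separation schemes respond by selecting particular rotational states or by orienting the molecule. We show that neither is necessary. If the three transition dipoles are not coplanar, an explicit field of five detuned loops exerts opposite forces on the two enantiomers, and the force is the same for every molecular orientation. For generic dipoles, four loops cannot produce such a force. We prove an error bound for the full vibrational, rotational and translational quantum dynamics of an arbitrary rigid rotor. It implies that, within the three-level model, a racemic beam of any width and any rotational temperature can be split into two subbeams with purity and yield both arbitrarily close to one.
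\end{abstract}

\maketitle

\section{Introduction}

Three electric-dipole transitions of a chiral molecule can form a closed loop, and the product of their Rabi frequencies then has opposite signs for the two enantiomers \cite{kral01}. Li, Bruder and Sun \cite{li07} and Li and Shapiro \cite{li10} proposed to turn this sign into a force and to split a racemic beam with it. Both proposals ignore the orientation of the molecule. Jacob and Hornberger \cite{jacob12} included it. They found no chiral dependence after adiabatic or sudden preparation, and for specially dressed initial states only an oscillating potential with a strongly reduced mean.

Two remedies have been developed since. The first is to work with a few chosen rotational levels. A single closed loop can be isolated among the $J=0,1$ states of an asymmetric top \cite{ye18,leibscher19}, and Liu \emph{et al.} \cite{liu21} used it to obtain spatial separation for molecules starting from one such dressed state and one point in space. Enantiomer-specific transfer has also been extended to degenerate initial levels \cite{leibscher22,zou26}. The second remedy is to control the orientation with additional fields \cite{yachmenev19,cameron23}. In this way Cameron \emph{et al.} \cite{cameron24} predict a strong force, which has a common sign for the low-lying pendular states and departs from its strong-field value at higher rotational energy. Their proposal uses a grating to block the positions where the force is reversed. In all these schemes the action of the field depends on the rotational state.

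In this article we remove this dependence. We construct a field whose chiral potential is a function of the center-of-mass position alone, and we prove that it governs the motion of the rotating molecule up to an error that vanishes at large detuning. No state selection, orientation or grating is needed.

The construction builds on several known ideas. The orientational \emph{average} of a loop is proportional to the triple product of its dipoles \cite{giordmaine65,ordonez18}. This underlies synthetic chiral light \cite{ayuso19} and the averaged chiral Stark shift of Ref.~\onlinecite{khokhlova22}. Cancelling anisotropic couplings by combining several field geometries is familiar from magnetic resonance \cite{llor95,read24}, and selecting products of couplings by nonresonant frequencies from control theory \cite{liu97}. Our polarisations are read off from Derksen's formula for the determinant \cite{derksen16}. What is new here, to our knowledge, is a propagating field that produces the triple product for each orientation separately, the minimality of this field, and the proof of complete separation.

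The article is organized as follows. Section~\ref{sec:model} sets up the model and identifies two obstacles to a force that is independent of rotation. In Sec.~\ref{sec:five} we give the five-loop field and show that it is minimal. The dynamics is treated in Sec.~\ref{sec:dyn}, and Sec.~\ref{sec:beam} applies the result to a thermal beam.

\section{Chiral potentials of a rotating molecule\label{sec:model}}

We use the model of Ref.~\onlinecite{jacob12}: a rigid rotor with three vibrational levels $|1\rangle,|2\rangle,|3\rangle$, driven in the electric-dipole and rotating-wave approximations. We allow for an asymmetric top and treat the center of mass quantum mechanically. With $\hbar=1$, and in the interaction picture with respect to the vibrational energies,
\begin{equation}
H=K+W(t),\qquad K=\frac{\vv p^2}{2m}+H_{\rm rot}.
\label{eq:H}
\end{equation}
Here $H_{\rm rot}=\sum_{g=a,b,c}B_gJ_g^2$ with $B_a\ge B_b\ge B_c>0$.

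The three transitions are described by $\sigma_1=|2\rangle\langle1|$, $\sigma_2=|3\rangle\langle2|$ and $\sigma_3=|3\rangle\langle1|$. Their dipoles are real and point along $\chi\vv u_j$ in the molecular frame, where the $\vv u_j$ are unit vectors and $\chi=\pm1$ labels the enantiomer. The rotation matrix $R$ takes them to the laboratory frame. Each laser acts only on the transition to which it is tuned. For a field of plane waves,
\begin{align}
W(t)&=\sum_{s}\sum_{j=1}^3 w_{sj}\,\ee^{-\ii\delta_{sj}t}\sigma_j+\text{h.c.},\label{eq:W}\\
w_{sj}&\propto\chi\,(\vv e_{sj}\cdot R\vv u_j)\,\ee^{\ii\vv k_{sj}\cdot\vv r},\nonumber
\end{align}
with polarisations $\vv e_{sj}$, wave vectors $\vv k_{sj}$ and detunings $\delta_{sj}$. We call three waves with $\delta_{s1}+\delta_{s2}=\delta_{s3}$ a loop.

The first obstacle lies in the molecule. Suppose that some principal axis of inertia is perpendicular to all three dipoles. The rotation by $\pi$ about this axis commutes with $K$ and reverses $W$, so it maps the Hamiltonian of one enantiomer onto that of the other. It also leaves a thermal rotational state unchanged. If both enantiomers are prepared in the same way, with thermal rotation, their center-of-mass distributions therefore agree at all times and for \emph{any} field. The numerical example of Ref.~\onlinecite{jacob12}, with all dipoles along the symmetry axis, is of this kind. Following the known role of the triple product \cite{ordonez18,leibscher19}, we consider instead molecules with
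\begin{equation}
D=\vv u_1\cdot(\vv u_2\times\vv u_3)\ne0,
\end{equation}
and choose the labels $\chi$ such that $D>0$.

The second obstacle lies in the field. At fixed position and orientation, a far detuned loop shifts level $|1\rangle$ in third order by
\begin{equation}
U_s(\vv r,R)=\frac{2\,\mathrm{Re}\,(w_{s1}w_{s2}w_{s3}^*)}{\delta_{s1}\delta_{s3}}.
\label{eq:loop}
\end{equation}
This is odd in $\chi$, and it varies in space through the mismatch $\vv k_{s1}+\vv k_{s2}-\vv k_{s3}$. But for every polarisation there are orientations with $\vv e_{s1}\cdot R\vv u_1=0$, where the loop is broken. A single loop thus cannot act in the same way on all orientations.

\section{Scheme with five loops\label{sec:five}}

\subsection{Polarisations and detunings}

We superpose five loops with the linear, unnormalised polarisations of Table~\ref{tab:field}. They contain an angle parameter $0<\vartheta\le1$. For any three vectors $\vv a_j$ they satisfy Derksen's identity \cite{derksen16}
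\begin{equation}
\sum_{s=1}^5\prod_{j=1}^3(\vv e_{sj}\cdot\vv a_j)=2\vartheta\;\vv a_1\cdot(\vv a_2\times\vv a_3),
\label{eq:derksen}
\end{equation}
as is checked by collecting the coefficients of the three components of $\vv a_1$. For $\vv a_j=R\vv u_j$ the right-hand side equals $2\vartheta D$, whatever the orientation.

\begin{table}[b]
\caption{Detuning factors and polarisations of the five loops. The unit vectors $\vv x,\vv y,\vv z$ are fixed in the laboratory.\label{tab:field}}
\begin{ruledtabular}
\begin{tabular}{crccc}
$s$&$n_s$&$\vv e_{s1}$&$\vv e_{s2}$&$\vv e_{s3}$\\ \hline
1&$-11$&$\vartheta\vv z+\vv y$&$\vv x-\vv y$&$\vv x+\vv y$\\
2&$-8$&$\vv x+\vv y$&$\vv y-\vartheta\vv z$&$\vv y+\vartheta\vv z$\\
3&$-2$&$2\vv y$&$\vartheta\vv z-\vv x$&$\vartheta\vv z+\vv x$\\
4&$10$&$\vartheta\vv z-\vv y$&$\vv y+\vv x$&$\vv y-\vv x$\\
5&$13$&$\vv x-\vv y$&$\vartheta\vv z+\vv y$&$\vartheta\vv z-\vv y$
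\end{tabular}
\end{ruledtabular}
\end{table}

The detunings are multiples of one frequency $\Delta>0$,
\begin{equation}
\delta_{s1}=\delta_{s2}=n_s\Delta,\qquad\delta_{s3}=2n_s\Delta .
\end{equation}
The integers $n_s$ in Table~\ref{tab:field} are distinct and have two further properties:
\begin{itemize}
\item[(i)] $n_s\equiv1\pmod 3$.
\item[(ii)] $n_s+n_{s'}=2n_{s''}$ holds only for $s=s'=s''$.
\end{itemize}
The first excludes multiphoton resonances between different vibrational levels. The second prevents waves of different loops from closing a loop together.

We choose the amplitudes and phases as
\begin{align}
w_{sj}&=-\ii\chi X_{sj}(R)\,\ee^{\ii\vv k_{sj}\cdot\vv r},\nonumber\\
X_{sj}(R)&=\Omega\,|n_s|^{2/3}\,\vv e_{sj}\cdot R\vv u_j,
\label{eq:amp}
\end{align}
where $\Omega>0$ sets the scale of the Rabi frequencies. The factors $|n_s|^{2/3}$ cancel the dependence of the denominator in Eq.~(\ref{eq:loop}) on $s$. Suppose now that all loops have the same mismatch,
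\begin{equation}
\vv k_{s1}+\vv k_{s2}-\vv k_{s3}=-G\vv z .
\label{eq:mismatch}
\end{equation}
Then Eqs.~(\ref{eq:loop}) and (\ref{eq:derksen}) give
\begin{equation}
\sum_{s=1}^5U_s=-\chi V\sin Gz,\qquad V=2\vartheta D\,\frac{\Omega^3}{\Delta^2}.
\label{eq:V}
\end{equation}
The orientation has dropped out, although no average was taken.

\subsection{Wave vectors\label{sec:geom}}

Equation~(\ref{eq:mismatch}) must be met by transverse waves with given frequencies. We show that there is a constant $\gamma>0$ such that this is possible, with
\begin{equation}
G=\gamma\vartheta^2,
\label{eq:G}
\end{equation}
for all sufficiently small $\vartheta$. All fifteen waves then travel in a narrow cone around the $z$-axis.

Consider one loop and drop the index $s$. Its wave numbers $\kappa_j>0$ obey $\kappa_3=\kappa_1+\kappa_2$. Write $\vv e_j=\vv t_j+\vartheta\zeta_j\vv z$ with $\vv t_j$ in the $xy$-plane. In each row of Table~\ref{tab:field} the three $\vv t_j$ are nonzero and not all parallel. We set
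\[
\vv k_j=\vartheta\vv q_j+k_{jz}\vv z,\qquad k_{jz}=(\kappa_j^2-\vartheta^2q_j^2)^{1/2},
\]
with $\vv q_j$ in the $xy$-plane. Transversality and Eqs.~(\ref{eq:mismatch}) and (\ref{eq:G}) amount to six equations for six unknowns,
\begin{gather}
\vv t_j\cdot\vv q_j+\zeta_jk_{jz}=0,\qquad\vv q_1+\vv q_2=\vv q_3,\label{eq:lin}\\
\frac{q_1^2}{\kappa_1+k_{1z}}+\frac{q_2^2}{\kappa_2+k_{2z}}-\frac{q_3^2}{\kappa_3+k_{3z}}=\gamma .\label{eq:quad}
\end{gather}

At $\vartheta=0$ the five equations (\ref{eq:lin}) are linear. Their homogeneous solutions have $\vv q_j=y_j\,\vv z\times\vv t_j$ with $y_1\vv t_1+y_2\vv t_2=y_3\vv t_3$, and so form a one-dimensional space. The system therefore has rank five, and its solutions fill a line. On this line the left-hand side of Eq.~(\ref{eq:quad}) is
\[
\frac{\kappa_1\kappa_2}{2\kappa_3}\left|\frac{\vv q_1}{\kappa_1}-\frac{\vv q_2}{\kappa_2}\right|^2 .
\]
This quadratic function has a positive leading coefficient. Otherwise a nonzero homogeneous solution would have $\vv q_1/\kappa_1=\vv q_2/\kappa_2=\vv q_3/\kappa_3$, and this vector would be perpendicular to all three $\vv t_j$.

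Choose $\gamma$ larger than the minima of the five quadratic functions. For every loop Eq.~(\ref{eq:quad}) then has a simple root on the line, so the Jacobian of the six equations is nonsingular. The implicit function theorem continues the solutions to small $\vartheta$, as claimed.

\subsection{Fewer loops are not sufficient\label{sec:min}}

Consider any field with $n$ loops, with arbitrary elliptical polarisations and wave vectors. Suppose that the force derived from $\sum_sU_s$ is independent of $R$ and does not vanish identically. We show that $D\neq0$ and that, if no two dipoles are perpendicular, $n\ge5$.

Some Fourier component of $\sum_sU_s$ with nonzero wave vector must be a nonzero constant as a function of $R$. Each loop contributes at most one product of three linear forms to it. Hence there is a complex tensor $T$, a sum of at most $n$ product tensors, such that
\begin{equation}
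T(R\vv u_1,R\vv u_2,R\vv u_3)=\text{const}\ne0 .
\label{eq:const}
\end{equation}
The orientational average of $R\vv u_1\otimes R\vv u_2\otimes R\vv u_3$ is $D\epsilon/6$, with $\epsilon$ the Levi-Civita tensor. Thus $D\ne0$.

Next we decompose $\vv u_1\otimes\vv u_2\otimes\vv u_3$ into spherical tensors. The ranks $\ell=1,2,3$ occur three times, twice and once. For each $\ell$ the components are linearly independent:
\begin{itemize}
\item For $\ell=1$ they are $(\vv u_2\cdot\vv u_3)\vv u_1$ and its two cyclic permutations. They are independent because $D\ne0$ and no scalar product vanishes.
\item For $\ell=2$ they are the symmetric traceless parts of $Y_1=\vv u_1\otimes(\vv u_2\times\vv u_3)$ and $Y_2=\vv u_2\otimes(\vv u_3\times\vv u_1)$. If this part vanishes for a real combination $c_1Y_1+c_2Y_2$, the combination is a multiple of the identity plus an antisymmetric matrix, and its real eigenvalues coincide. Its eigenvalues are $c_1D$, $c_2D$ and $0$, so $c_1=c_2=0$.
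\item For $\ell=3$ the component is the harmonic part of the polynomial $\prod_j(\vv u_j\cdot\vv r)$. It is nonzero because $r^2$ does not divide a product of linear forms.
\end{itemize}
Since the Wigner functions $\mathcal D^\ell_{MK}(R)$ are linearly independent, Eq.~(\ref{eq:const}) forces all components of $T$ with $\ell>0$ to vanish. So $T$ is a nonzero multiple of $\epsilon$.

It is known that $\epsilon$ is not a sum of four product tensors \cite{ilten16}. For completeness we give an elementary argument. Assume $\epsilon=\sum_{s=1}^4\vv f_s\otimes\vv g_s\otimes\vv h_s$, where zero terms are allowed. Pick a complex $\vv a\ne0$ with $\vv a\cdot\vv f_1=\vv a\cdot\vv f_2=0$. Contracting any index of $\epsilon$ with $\vv a$ gives a matrix of rank two whose rows and columns are annihilated by $\vv a$. For the first index this matrix is a combination of $\vv g_3\otimes\vv h_3$ and $\vv g_4\otimes\vv h_4$, so $\vv a$ annihilates $\vv g_3,\vv g_4,\vv h_3,\vv h_4$. For the second index only the terms $s=1,2$ then remain, so $\vv a$ also annihilates $\vv h_1,\vv h_2$. Contracting the third index now gives zero, which is a contradiction. Hence $n\ge5$.

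\section{Accounting for the rotational dynamics\label{sec:dyn}}

Equation~(\ref{eq:V}) was obtained at fixed $\vv r$ and $R$. We now show that it also describes a molecule that moves and rotates.

\subsection{Effective Hamiltonian and error bound}

The effective Hamiltonian in level $|1\rangle$ is
\begin{equation}
H_{\rm eff}=\left[\frac{\vv p^2}{2m}-\chi V\sin Gz\right]+\big[H_{\rm rot}+Q(R)\big].
\label{eq:Heff}
\end{equation}
It contains the light shift
\begin{align}
Q=\sum_s\sum_{j=1,3}\Bigg[&\frac{X_{sj}^2}{\delta_{sj}}+\frac{k_{sj}^2X_{sj}^2}{2m\delta_{sj}^2}\nonumber\\
&+\sum_g\frac{B_g(\partial_gX_{sj})^2}{\delta_{sj}^2}\Bigg],
\label{eq:Q}
\end{align}
where $\partial_gf=\ii[J_g,f]$. This shift is anisotropic and may change the rotational state, but it depends neither on $\vv r$ nor on $\chi$. The two brackets in Eq.~(\ref{eq:Heff}) act on different degrees of freedom, so the center-of-mass motion is decoupled from the rotation.

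To state the error we need a measure of how fast the molecule moves. Let $k$ be the largest wave number of the field, and put
\begin{gather}
\beta_1=\frac{B_a^2}{B_c},\qquad\beta_2=\frac{2k^2}{m},\qquad\beta=\beta_1+\beta_2,\nonumber\\
N^2=\beta^2+\beta_1H_{\rm rot}+\beta_2\frac{\vv p^2}{2m}.
\end{gather}
For a normalised initial state $\phi_0$ of the rotation and the center of mass we define
\begin{equation}
\omega=\langle N^8\rangle^{1/8},\qquad\omega_D=\frac km\big(\langle\vv p^2\rangle+4mV\big)^{1/2}.
\end{equation}
The first is a typical rotational frequency, including the Doppler shift, and the second bounds the Doppler shift alone. A thermal rotational state has finite $\omega$ at any temperature.

\textit{Error bound.} Let $\Psi(t)$ evolve under the full Hamiltonian (\ref{eq:H}) from $\phi_0|1\rangle$, with the field of Sec.~\ref{sec:five} switched on at $t=0$. Let $\phi(t)=\exp(-\ii H_{\rm eff}t)\phi_0$. If $\Omega+\omega\le\Delta$, then for both enantiomers and all $t\ge0$
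\begin{gather}
\big\|\Psi(t)-\phi(t)|1\rangle\big\|\le\varepsilon(t),\nonumber\\
\varepsilon(t)=c\left[\frac\Omega\Delta+t\,\frac{\Omega^2\omega_D}{\Delta^2}+t\,\frac{\Omega(\Omega+\omega)^3}{\Delta^3}\right].
\label{eq:bound}
\end{gather}
The numerical constant $c$ does not depend on the molecule, the state, or the parameters of the field. Mixed states are covered by purification, and $\varepsilon$ then bounds the trace distance.

The proof takes up the rest of this section. It uses a high-frequency expansion \cite{eckardt15}, stopped at third order with an exact remainder. The rotational basis is not truncated. The letter $c$ stands for numerical constants that may change from line to line.

\subsection{Dressing the initial state}

We construct an approximate solution $Z(t)\phi(t)$ with $Z=Z_0+Z_1+Z_2+Z_3$. The $Z_n$ map motional states to states of the full molecule and have period $2\pi/\Delta$. An overbar denotes the average over this period. Starting from $Z_0=|1\rangle$, we require
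\begin{align}
\ii\dot Z_1&=WZ_0,\nonumber\\
\ii\dot Z_2&=[K,Z_1]+WZ_1-Z_0h_1,\label{eq:rec}\\
\ii\dot Z_3&=[K,Z_2]+WZ_2-Z_1h_1-Z_0h_2,\nonumber
\end{align}
with time-independent motional operators $h_1$ and $h_2$.

Periodic solutions exist if the right-hand sides have zero average. By property (i) and induction, the component along $|l\rangle$ of each right-hand side contains only harmonics $\ee^{-\ii\nu\Delta t}$ with $\nu\equiv l-1\pmod3$. The components along $|2\rangle$ and $|3\rangle$ therefore average to zero, and the component along $|1\rangle$ determines $h_1$ and $h_2$. We fix the constants of integration by
\[
\overline{Z_1}=\overline{Z_3}=0,\qquad\overline{Z_2}=-\tfrac12Z_0\,\rho,\qquad\rho=\overline{Z_1^\dagger Z_1}.
\]

The first two equations give
\begin{align}
Z_1&=\sum_s\left[\frac{w_{s1}}{\delta_{s1}}\ee^{-\ii\delta_{s1}t}|2\rangle+\frac{w_{s3}}{\delta_{s3}}\ee^{-\ii\delta_{s3}t}|3\rangle\right],\\
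h_1&=\overline{\langle1|WZ_1}=\sum_s\sum_{j=1,3}\frac{X_{sj}^2}{\delta_{sj}}.
\end{align}
The third gives $h_2=-\frac12[K,\rho]+\overline{\langle1|WZ_2}$. We insert $\langle1|W=-\ii\dot Z_1^\dagger$, integrate by parts over one period, and use Eq.~(\ref{eq:rec}) together with $Z_1^\dagger Z_0=0$. This yields
\begin{equation}
h_2=\overline{Z_1^\dagger WZ_1}+\overline{Z_1^\dagger[K,Z_1]}-\tfrac12[K,\rho].
\label{eq:h2}
\end{equation}

By property (ii) only waves of one and the same loop contribute to the first term. It equals $\sum_sU_s=-\chi V\sin Gz$. In the other two terms each wave with $j=1,3$ contributes separately, with weight $\delta_{sj}^{-2}$. Dropping indices, its contribution is
\begin{align*}
w^*[K,w]-\tfrac12[K,|w|^2]={}&\sum_gB_g(\partial_gX)^2\\
&+X^2\left(\frac{|\vv k|^2}{2m}+\frac{\vv k\cdot\vv p}m\right).
\end{align*}
The rotational part is the double commutator $\frac12[X,[H_{\rm rot},X]]$, in which the angular momentum operators cancel. Altogether
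\begin{equation}
K+h_1+h_2=H_{\rm eff}+d,\quad d=\sum_s\sum_{j=1,3}\frac{X_{sj}^2\,\vv k_{sj}\cdot\vv p}{m\delta_{sj}^2}.
\end{equation}

Adding Eqs.~(\ref{eq:rec}) and using $\ii\dot\phi=H_{\rm eff}\phi$, we obtain the exact identity
\begin{equation}
(\ii\partial_t-H)Z\phi=(\mathcal R-Z_0d)\,\phi,
\label{eq:defect}
\end{equation}
where
\begin{align}
\mathcal R={}&-[K,Z_3]-WZ_3+(Z_2+Z_3)h_1\nonumber\\
&+(Z_1+Z_2+Z_3)(h_2-d).
\label{eq:R}
\end{align}

\subsection{Size of the remainder}

\textit{Power counting.} Let $v$ stand for any of the six operators $B_aJ_g$ and $kp_i/m$. By a term of degree $n$ we mean a component of the form
\begin{equation}
\Omega^j\beta^l\,f\,v_1\cdots v_r,\qquad j+l+r=n.
\label{eq:term}
\end{equation}
Here $f$ is a product of direction cosines and of phases $\exp(\pm\ii\vv k_{sj'}\cdot\vv r)$, multiplied by a coefficient that is bounded by a numerical constant.

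The derivative $\partial_g$ of a direction cosine is again a direction cosine times a factor of modulus at most one. Since $B_g\le B_a\le\beta$ and $k^2/m\le\beta$, the commutator $[v,f]$ is a sum of terms $\beta f'$, and $[K,f]$ is a sum of terms $\beta f'$ and $f'v$. Likewise $[K,v]$ is a sum of products $vv'$. Thus degrees add under multiplication, and a commutator with $K$ raises the degree by one without changing $j$.

Each time integration in Eq.~(\ref{eq:rec}) supplies a factor $1/\Delta$. For $n\geq1$, the operator $Z_n$ is therefore $\Delta^{-n}$ times a sum of terms of degree $n$, and $h_n$ is $\Delta^{-n}$ times a sum of terms of degree $n+1$. All these terms have $j\ge1$, and their number is fixed. It follows that $\mathcal R$ consists of terms of degree $n+1$ multiplied by $\Delta^{-n}$, with $n\ge3$, $j\ge1$ and $r\le3$.

Every $v$ commutes with $S^2=B_a^2\vv J^2+k^2\vv p^2/m^2$ and obeys $v^2\le S^2$. Moreover $S^2\le N^2$, and these two operators commute. For normalised $\phi$ and $r\le4$, H\"older's inequality then gives
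\begin{equation}
\|v_1\cdots v_r\phi\|\le\|N^r\phi\|\le\|N^4\phi\|^{r/4}.
\label{eq:moments}
\end{equation}

\textit{Absence of heating.} Put $\lambda=\Omega+\omega$, so that $\beta\le\lambda\le\Delta$. We need a bound on $\xi(t)=\|N^4\phi(t)\|^{1/4}$ that is uniform in time. The two brackets in Eq.~(\ref{eq:Heff}) are conserved separately, and so is
\[
M=N^2+P,\qquad P=\beta_1Q-\beta_2\chi V\sin Gz .
\]
If the ratios $\Omega/\Delta\le1$ and $\beta/\Delta\le1$ are absorbed into the coefficients, $P$ is a sum of terms of degree two with $r=0$. Then $[N^2,P]$ has degree four with $r\le1$. From $M^2-N^4=2PN^2+[N^2,P]+P^2$ and Eq.~(\ref{eq:moments}) we get
\begin{align*}
\|(M^2-N^4)\phi\|&\le c\,(\lambda^2\xi^2+\lambda^3\xi+\lambda^4)\\
&\le\tfrac12\xi^4+c\lambda^4 .
\end{align*}
The smooth bounded function $P$ does not change the domain of $N^4$, so $\xi(t)$ is finite. Because $\|M^2\phi(t)\|$ is constant and $\xi(0)=\omega$, we have $\frac12\xi(t)^4\le\frac32\omega^4+2c\lambda^4$. Hence $\xi(t)\le c\lambda$ at all times.

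\textit{Completion of the proof.} A term (\ref{eq:term}) with $j\ge1$ and $r\le4$, applied to $\phi(t)$, now has norm at most $c\,\Omega\lambda^{n-1}$. With $\lambda\le\Delta$ this gives
\begin{equation}
\|(Z-Z_0)\phi\|\le c\,\frac\Omega\Delta,\qquad\|\mathcal R\phi\|\le c\,\frac{\Omega\lambda^3}{\Delta^3}.
\label{eq:est}
\end{equation}
Conservation of the center-of-mass energy implies $\langle\vv p^2\rangle_t\le\langle\vv p^2\rangle_0+4mV$, and so $\|d\phi\|\le c\,\Omega^2\omega_D/\Delta^2$. The exact evolution is unitary, so Eq.~(\ref{eq:defect}) and Duhamel's formula yield
\begin{align*}
\|\Psi(t)-Z(t)\phi(t)\|\le{}&\|(Z(0)-Z_0)\phi_0\|\\
&+\int_0^t\big(\|\mathcal R\phi\|+\|d\phi\|\big)\,\mathrm dt' .
\end{align*}
Together with Eq.~(\ref{eq:est}) this proves Eq.~(\ref{eq:bound}).

\section{Separation of a thermal beam\label{sec:beam}}

\subsection{Purity and yield}

Let a racemic beam in level $|1\rangle$ be exposed to the field for a time $\tau$. Its rotational and translational state is arbitrary, apart from having finite $\omega$ and $\langle z^2\rangle$. The beam is centered on $z=0$, where the force is $\chi VG$. We introduce
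\begin{equation}
W_0=\langle z^2\rangle^{1/2}+\frac\tau m\langle p_z^2\rangle^{1/2},\qquad L=\frac{VG\tau^2}{2m}.
\end{equation}
The first bounds the width of the freely spreading beam, and the second is the deflection by a uniform force $VG$.

Under $H_{\rm eff}$ the Heisenberg operator of the position obeys
\[
z(t)=z+\frac{p_zt}m+\frac{\chi VG}m\int_0^t(t-t')\cos Gz(t')\,\mathrm dt' .
\]
This shows first that $\|z(t)\phi_0\|\le W_0+L$ for $t\le\tau$. Using $|1-\cos x|\le|x|$ it then gives
\[
\|(z(\tau)-\chi L)\phi_0\|\le W_0+LG\,(W_0+L).
\]
A molecule on the wrong side, $\chi z\le0$, has $|z-\chi L|\ge L$. By Chebyshev's inequality and Eq.~(\ref{eq:bound}), the probability $p_\chi$ of this outcome under the \emph{full} dynamics satisfies
\begin{equation}
\sqrt{p_\chi}\le\frac{W_0}L+G\,(W_0+L)+\varepsilon(\tau).
\label{eq:wrong}
\end{equation}

The three terms can be made small one after the other. Fix $\tau$ and any $\eta>0$.
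\begin{enumerate}
\item Choose the deflection $L\ge W_0/\eta$.
\item Choose $\vartheta$ so small that $G=\gamma\vartheta^2\le\eta/(W_0+L)$. This fixes $V=2mL/(G\tau^2)$.
\item Increase $\Delta$, with $\Omega=(V\Delta^2/2\vartheta D)^{1/3}$. The wave vectors are held fixed in this step, in keeping with the rotating-wave approximation. The condition $\Omega+\omega\le\Delta$ is eventually met, and the three terms in Eq.~(\ref{eq:bound}) fall off as $\Delta^{-1/3}$, $\Delta^{-2/3}$ and $\Delta^{-1/3}$. Hence $\varepsilon(\tau)\le\eta$ for large $\Delta$.
\end{enumerate}
We conclude that $p_\chi\le9\eta^2$ for both enantiomers. Each half-space thus collects at least a fraction $1-9\eta^2$ of one enantiomer, with a purity of at least $1-9\eta^2$. No molecule is discarded. The rotational temperature enters only in the last step, and a single field serves all initial states with given bounds on $W_0$ and $\omega$.

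\subsection{Time scales and limitations}

\textit{Time scales.} In terms of the accumulated chiral phase $Vt$, the error reads
\begin{equation}
\varepsilon=c\left[\frac\Omega\Delta+\frac{Vt}{2\vartheta D}\left(\frac{\omega_D}\Omega+\frac{(\Omega+\omega)^3}{\Omega^2\Delta}\right)\right].
\end{equation}
At fixed $Vt$ the rotational frequency appears only in a term that decreases with the detuning. Provided that the Doppler shift is small compared to $\Omega$, the Rabi frequencies may therefore lie below the rotational constants, and the interaction may last for arbitrarily many rotational periods. Neither pendular states nor pulses faster than the rotation are involved.

\textit{Limitations.} The potential is of third order, $V/\Omega=2\vartheta D(\Omega/\Delta)^2$. The improvement over earlier schemes lies in the range of states that are separated and in the yield. It does not lie in the strength of the force, which is much better served by orienting the molecule \cite{cameron24}. The field requires fifteen phase-locked waves.

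The results are statements about the model of Sec.~\ref{sec:model}. In a real molecule the detunings must remain small compared to the spacing of the vibrational transitions, which limits the last step above. Further levels, rotation-vibration coupling and the intensity gradients of finite beams are not included. We have not evaluated the constant $c$, and we make no claim of experimental feasibility for a particular species. Finally, molecules with $D=0$ whose dipoles do not lie in a principal plane are covered neither by the construction nor by the symmetry argument of Sec.~\ref{sec:model}.

\section{Conclusions}

We have shown that a chirality dependent potential for the center of mass can be made independent of molecular rotation. Five detuned loops produce such a potential for every rigid rotor with noncoplanar transition dipoles. At third order the condition on the dipoles is necessary, and for generic dipoles so is the number five. The potential describes the full quantum dynamics up to the error (\ref{eq:bound}), starting from the bare vibrational state and an arbitrary rotational state. The loss of selectivity found in Ref.~\onlinecite{jacob12} is therefore not an unavoidable effect of rotation. Within the three-level model, a racemic beam can be separated to any desired purity and yield at any rotational temperature.

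\end{document}
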